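\documentclass[a4paper,12pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\cS}{\mathcal S}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\newcommand{\cR}{\mathcal R}
\newcommand{\fS}{\mathfrak S}
\newcommand{\fM}{\mathfrak M}
\newcommand{\fm}{\mathfrak m}
\newcommand{\one}{\mathbf 1}

\keywords{Smooth numbers; binary additive problems; exceptional sets; integrals over minor arcs; variance in arithmetic progressions.}
\subjclass[2010]{Primary: 11N25, 11P55. Secondary: 11P32, 11L07.}

\begin{document}
\title[The exceptional set for sums of two smooth numbers]{An upper bound for the exceptional set for sums of two very smooth numbers}
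\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that, for every fixed $K\geq 200$, all but $O(N^{12/K})$ integers $n\leq N$ are sums of two integers with no prime factor above $(\log n)^K$. The exponent tends to $0$ as $K$ grows, whereas the usual form of the circle method stops at $1/2$, even on the Generalized Riemann Hypothesis. Outside a set of the same size we obtain the expected asymptotic formula for the number of representations, and we do likewise for sums of a prime and a smooth number.

The main step bounds an $L^2$-integral over minor arcs, weighted by the exponential sum of an arbitrary thin set, in terms of variances in arithmetic progressions. The arithmetic input is the recently established zero-free half-plane for Dirichlet $L$-functions.
\end{abstract}

\maketitle

\section{Introduction}
A positive integer is $y$-smooth if none of its prime factors exceeds $y$. Let $\cS=\cS(y)$ be the set of such integers, let $\Psi(x,y)$ count those up to $x$, and put
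$$\cR(n):=\#\{(m_1,m_2)\in\cS^2:\ m_1+m_2=n\},\qquad \cR_\Lambda(n):=\sum_{m\in\cS,\ m<n}\Lambda(n-m),$$
where $\Lambda$ is the von Mangoldt function.

Erd\H{o}s asked how small $y$ can be if $\cR(n)$ is to be positive (see \cite{EG}). Balog \cite{B} showed that $y=n^{\beta}$ works for all large $n$ when $\beta>4/(9\sqrt e)$, a result recently strengthened by Jain \cite{J}. Much more should be true. For $y=(\log n)^K$, with $K>1$ fixed, one has $\Psi(n,y)=n^{1-1/K+o(1)}$, so the expected number of representations is a positive power of $n$ as soon as $K>2$.

For such small $y$, ternary problems are well understood. Lagarias and Soundararajan \cite{LS} counted the smooth solutions of $a+b=c$ for $K>8$ on the Generalized Riemann Hypothesis (GRH), and Drappeau \cite{D1} refined their result. After unconditional work for larger $y$ in \cite{BG,D2}, Harper \cite{H} removed the hypothesis for large $K$.

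In the binary problem, these methods control $\cR(n)$ only outside a large set. By Bessel's inequality, a pointwise bound $N^{\lambda}$ for the exponential sum over smooth numbers on the minor arcs leaves $N^{2\lambda-1+O(1/K)}$ exceptions up to $N$. The bounds in the works above do not go below $\lambda=3/4$, even on GRH, and so this route ends at $N^{1/2}$ exceptions. We are not aware of any earlier exponent below $1/2$ when $y$ is a power of $\log N$. Our first theorem gives an arbitrarily small one.

Let $c_q(n)$ be the Ramanujan sum, and let $\alpha=\alpha(n,y)$ be the saddle point, defined by $\sum_{p\leq y}(\log p)/(p^\alpha-1)=\log n$.

\begin{thm}\label{thm1}
Fix $K\geq 200$, let $N$ be large and put $y=(\log N)^K$. Uniformly for all integers $N<n\leq 2N$, with at most $N^{12/K}$ exceptions, we have
$$\cR(n)=(1+o(1))\,\fS(n)\,\frac{\Gamma(\alpha+1)^2}{\Gamma(2\alpha)}\,\frac{\Psi(n,y)^2}{n},$$
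where
$$\fS(n):=\prod_{p\leq y}\bigg(1+\Big(\frac{p-p^\alpha}{p-1}\Big)^2\sum_{j\geq1}\frac{c_{p^j}(n)}{p^{2j\alpha}}\bigg)\gg 1.$$
\end{thm}

On the minor arcs we need the multiplicative structure of only one summand, so the other may be a prime.

\begin{thm}\label{thm2}
Let $K$, $N$ and $y$ be as above. Uniformly for all integers $N<n\leq 2N$, with at most $N^{12/K}$ exceptions, we have
$$\cR_\Lambda(n)=(1+o(1))\,\fS_\Lambda(n)\,\Psi(n,y),$$
where
$$\fS_\Lambda(n):=\prod_{\substack{p\leq y\\ p\mid n}}\frac{1-p^{-\alpha}}{1-p^{-1}}\prod_{\substack{p\leq y\\ p\nmid n}}\bigg(1+\frac{p^{1-\alpha}-1}{(p-1)^2}\bigg)=N^{o(1)}.$$
\end{thm}

\begin{cor}\label{cor}
Fix $K\geq200$.
\begin{enumerate}
\item[a)] All but $O_K(N^{12/K})$ integers $n\leq N$ are both a sum of two $(\log n)^K$-smooth numbers and a sum of a prime and a $(\log n)^K$-smooth number.
\item[b)] There is $C=C(K)$ such that, for every large $n$ and every set $\mathcal B$ of at least $Cn^{12/K}$ integers in $[1,n)$, one has $n=m_1+m_2+b$ for some $b\in\mathcal B$ and some $(\log n)^K$-smooth $m_1,m_2$.
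\end{enumerate}
\end{cor}

We do not prove that the exceptional set is empty. That would answer Erd\H{o}s's question with $y$ a power of $\log n$, and it is beyond our method.

Apart from classical results, the proofs depend on one recent theorem: Dirichlet $L$-functions do not vanish for $\Re s>7/8$. It is due to OpenAI \cite{O}, is at present available as a preprint, and is stated below as Theorem \ref{qrh}.

\begin{rmk}
Some strong information on characters is unavoidable. Suppose that every prime up to $y$ is a quadratic residue modulo a prime $q\equiv3\pmod4$. Then no multiple of $q$ is a sum of two $y$-smooth numbers. Hence Theorem \ref{thm1} with $N=q^2$ implies that the least non-residue modulo $q$ is $(\log q)^{O(1)}$.
\end{rmk}

Following Br\"udern, Kawada and Wooley \cite{BKW}, we attach an exponential sum to the exceptional set, about which nothing is known except its size. We then show that this set can be traded for short arithmetic progressions. In these, the variance of the smooth numbers can be estimated with Dirichlet characters.

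\section{Preliminary notions and results}
From now on $K\geq200$ is fixed, $N$ is large, $p$ is a prime, $s=\sigma+it$ and
\begin{equation}\label{param}
\kappa:=1/K,\quad y:=(\log N)^K,\quad \vartheta:=0.88,\quad P:=N^{9.5\kappa},\quad Q:=N^{6\kappa}.
\end{equation}
Implied constants, and the constants $c>0$, may depend on $K$. We write $A\lesssim B$ if $A\ll_\varepsilon N^\varepsilon B$ for every $\varepsilon>0$. In particular $y\lesssim1$. As usual $e(\theta)=e^{2\pi i\theta}$, $\|\theta\|$ is the distance from $\theta$ to $\mathbb Z$, $\tau$ is the divisor function and $\chi_0$ denotes a principal character. We often use $|c_q(m)|\leq(q,m)$.

\subsection{Some facts about smooth numbers}
Put $\zeta(s,y):=\prod_{p\leq y}(1-p^{-s})^{-1}$, and let $\phi_2$ be the second derivative of $\log\zeta(s,y)$ at $s=\alpha$.

\begin{lem}\label{saddle}
We have $\zeta(1-\kappa,y)\lesssim1$, and $\Psi(v,y)\lesssim v^{1-\kappa}$ for all $v>0$. Uniformly for $N<n\leq2N$, we have
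$$\alpha=1-\kappa+O\Big(\frac1{\log y}\Big),\qquad \log\zeta(\alpha,y)\asymp\frac{\log N}{\log\log N},\qquad \Psi(n,y)=N^{1-\kappa+o(1)},$$
and $\phi_2\asymp\log N\log y$. Moreover, with $t_0:=(\log N)^{-2/5}$,
\begin{equation}\label{gauss}
\zeta(\alpha+it,y)n^{\alpha+it}=(1+o(1))\,\alpha\Psi(n,y)\sqrt{2\pi\phi_2}\,e^{-\phi_2t^2/2}\qquad(|t|\leq t_0)
\end{equation}
and
\begin{equation}\label{decay}
\zeta(\alpha+it,y)\ll\zeta(\alpha,y)\exp(-c(\log N)^{1/5})\qquad(t_0\leq|t|\leq y).
\end{equation}
\end{lem}
\begin{proof}
For $\sigma$ in a compact subset of $(0,1)$, Chebyshev's estimates give
$$\sum_{p\leq y}\frac{\log p}{p^\sigma-1}\asymp y^{1-\sigma},\qquad \log\zeta(\sigma,y)\asymp\frac{y^{1-\sigma}}{\log y}.$$
Since $y^\kappa=\log N$, the claims on $\alpha$, $\zeta(\alpha,y)$ and $\zeta(1-\kappa,y)$ follow. Rankin's bound $\Psi(v,y)\leq v^{1-\kappa}\zeta(1-\kappa,y)$ gives the claim on $\Psi(v,y)$.

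Hildebrand and Tenenbaum \cite[Theorems 1 and 2]{HT} show that, in our range,
$$\Psi(n,y)\sim\frac{n^\alpha\zeta(\alpha,y)}{\alpha\sqrt{2\pi\phi_2}},\qquad\phi_2\sim\log n\log y.$$
This gives the size of $\Psi(n,y)$. On $\sigma=\alpha$ the third derivative of $\log\zeta(s,y)$ is $O(\log N\log^2y)$, so \eqref{gauss} follows from Taylor's formula.

Finally, by \cite[Lemma 8]{HT}, the ratio $|\zeta(\alpha+it,y)|/\zeta(\alpha,y)$ is $\ll\exp(-c\phi_2t^2)$ for $|t|\leq1/\log y$, and is
$$\ll\exp\Big(-c\,\frac{\log n}{\log y}\cdot\frac{t^2}{(1-\alpha)^2+t^2}\Big)$$
for $1/\log y\leq|t|\leq y$. These bounds imply \eqref{decay}.
\end{proof}

We also need the standard factorization of smooth numbers (see e.g.\ \cite{H}). For $p\leq y$, let
$$\cD_p:=\{pd':\ P/p<d'\leq P,\ \text{all prime factors of $d'$ lie in }[p,y]\}\subset(P,Py].$$
Multiply the prime factors of $m$ in non-increasing order until the product first exceeds $P$. This shows that the elements $m>P$ of $\cS$ are precisely the products
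\begin{equation}\label{factor}
m=dk,\qquad p\leq y,\quad d\in\cD_p,\quad k\in\cS(p),
\end{equation}
and that each arises from exactly one triple $(p,d,k)$.

\subsection{Preliminaries about character sums}
The hybrid mean value theorem \cite[Theorem 6.4]{Mo} states that, for $r,T\geq1$ and any complex numbers $a_k$,
\begin{equation}\label{mvt}
\sum_{\chi\bmod r}\int_{-T}^T\Big|\sum_{k\leq X}a_k\chi(k)k^{-it}\Big|^2dt\ll(rT+X)\sum_{k\leq X}|a_k|^2.
\end{equation}
The next result is \cite[Theorem 1.1]{O}. See \cite[Corollary 14.1]{L1} for another account.

\begin{thm}\label{qrh}
No Dirichlet $L$-function, including $\zeta(s)$, has a zero with $\Re s>7/8$.
\end{thm}

By the expansion of $L'/L$ over nearby zeros \cite[Lemmas 12.1 and 12.6]{MV}, it follows that every $\chi\bmod q$ satisfies
\begin{equation}\label{logder}
\frac{L'}{L}(s,\chi)+\frac{\one_{\chi=\chi_0}}{s-1}\ll\log(q(|t|+2))\qquad(\sigma\geq0.876).
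\end{equation}

\begin{lem}\label{euler}
Let $\chi$ have modulus at most $N$ and let $I\subset[2,y]$ be an interval. Suppose that $\vartheta\leq\sigma\leq2$, that $|t|\leq N^3$, and that either $\chi\neq\chi_0$ or $|t|\geq y$. Then
$$\Big|\prod_{p\in I}(1-\chi(p)p^{-s})^{-1}\Big|\leq\exp\big(O((\log N)^{0.997})\big).$$
\end{lem}
\begin{proof}
For $2\leq v\leq y$, apply Perron's formula \cite[Corollary 5.3]{MV} to $-(L'/L)(w+it,\chi)$, truncated at $|\Im w|=v/2$, and move to $\Re w=0.876$. By our hypothesis, any pole stays at distance at least $y/2$ from the rectangle. Thus \eqref{logder} gives
$$\sum_{p\leq v}\chi(p)p^{-it}\log p\ll v^{0.877}\log N.$$
By partial summation, the primes $p>\log N$ contribute $O((\log N)^{0.997})$ to $\sum_{p\in I}\chi(p)p^{-s}$. The smaller primes contribute $O((\log N)^{0.12})$. This sum differs from the logarithm of the product by $O(1)$.
\end{proof}

\begin{lem}\label{charsum}
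If $\chi$ has modulus at most $N$, $|t|\leq N^2$ and $p\leq y$, then
$$\sum_{d\in\cD_p}\chi(d)d^{-it}\lesssim P^\vartheta+\one_{\chi=\chi_0}\frac{P}{1+|t|}.$$
\end{lem}
\begin{proof}
If $\chi=\chi_0$ and $|t|<2y$, the trivial bound suffices. Otherwise put $U=P$ if $\chi\neq\chi_0$, and $U=|t|/2$ if $\chi=\chi_0$. Write the sum over $d'$ by Perron's formula on $\Re w=1+1/\log N$, truncated at height $U$, and move to $\Re w=\vartheta$. By Lemma \ref{euler} with $I=[p,y]$, the generating Euler product is $\lesssim1$ on the whole rectangle. Hence the sum is $\lesssim P^\vartheta+P/U$.
\end{proof}

\section{The integrals over minor and major arcs}
Define
$$S(\theta):=\sum_{m\in\cS}e^{-m/N}e(m\theta),\qquad W(\theta):=\sum_{m\geq1}\Lambda(m)e^{-m/N}e(m\theta).$$
By Parseval's identity and Lemma \ref{saddle},
\begin{equation}\label{parseval}
\int_0^1|S|^2d\theta\lesssim N^{1-\kappa},\qquad\int_0^1|W|^2d\theta\lesssim N.
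\end{equation}
Let $\fM\subset\mathbb R/\mathbb Z$ be the union of the arcs $|\theta-a/q|\leq Q/N$ with $q\leq Q$ and $(a,q)=1$. These arcs are disjoint. Let $\fm$ be the complement of $\fM$.

Our first proposition concerns the frequencies seen by a progression of difference $\ell$ with $P$ terms.

\begin{prop}\label{propAP}
Uniformly for integers $1\leq\ell\leq N/P$, we have
$$\int_{\fm}\one_{\|\ell\theta\|\leq1/P}\,|S(\theta)|^2d\theta\lesssim N^{1-3.2\kappa}.$$
\end{prop}

The second, which is the heart of the paper, replaces the progression by an arbitrary set.

\begin{prop}\label{propthin}
Let $\cH\subset(N,2N]$ be any set of $H\geq N^{12\kappa}$ integers, and let $f(\theta):=H^{-1}\sum_{n\in\cH}\eta_ne(-n\theta)$ with $|\eta_n|=1$. Then
$$\int_\fm|f(\theta)|\,|S(\theta)|^2d\theta\ll N^{1-2.05\kappa}.$$
\end{prop}

The major arcs can be evaluated with no exceptions.

\begin{prop}\label{propmajor}
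Uniformly for $N<n\leq2N$, we have $\fS(n)\gg1$, $\fS_\Lambda(n)=N^{o(1)}$ and
\begin{align*}
e^{n/N}\int_\fM S(\theta)^2e(-n\theta)d\theta&=(1+o(1))\,\fS(n)\frac{\Gamma(\alpha+1)^2}{\Gamma(2\alpha)}\frac{\Psi(n,y)^2}{n},\\
e^{n/N}\int_\fM S(\theta)W(\theta)e(-n\theta)d\theta&=(1+o(1))\,\fS_\Lambda(n)\Psi(n,y).
\end{align*}
\end{prop}

We prove Proposition \ref{propAP} by bounding the integral by a variance in arithmetic progressions. Harper and Soundararajan \cite{HS} used such a link in the other direction, to obtain lower bounds for variances. To estimate the variance we extract a short factor and apply a mean value theorem to the rest, as in the work of Matom\"aki and Radziwi\l\l{} \cite{MR} and its analogue for progressions \cite{KMT}. The proof of Proposition \ref{propmajor} follows the general lines of \cite{LS,D1}.

The idea behind Proposition \ref{propthin} is as follows. Suppose that a multiplicatively structured sequence correlates with its shift by a difference $h$ of two elements of $\cH$. Dividing by a factor $d\mid h$ of size about $P$, and then multiplying by any $d'$ of the same size, we expect a correlation at the shift $d'h/d$. Dilations of this kind are familiar from Tao's work \cite{T}. As $d'$ varies, the new shifts form a progression, whatever the shape of $\cH$. We make this rigorous with the weighted Cauchy--Schwarz inequality of Schur's test, using a weight built from $\cH$.

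\section{Proof of Proposition \ref{propAP}}
Fix a smooth function $w\geq0$, supported in $[1/2,2]$, with $\sum_{j\geq0}w(m/2^j)=1$ for $m\geq1$. For $x=2^j$, let $S_x$ be the sum $S$ with the extra weight $w(m/x)$. The terms with $x>N\log^2N$ contribute $O(1)$ to $S$ in total. There are $O(\log N)$ other terms, and $\int_0^1|S_x|^2\ll x$. It therefore suffices to prove the bound for a single $S_x$ with
$$N^{1-3.2\kappa}\leq x\leq N\log^2N.$$
The points of integration have the form $\theta=b/\ell+\beta$, with $b\bmod\ell$ and $|\beta|\leq1/(\ell P)$.

\subsection{Passing to Dirichlet polynomials}
For $g\mid\ell$ with $g\in\cS$, let $\cA_g$ consist of the elements of $\cS$ up to $\min(P,2x/g)$, together with the products \eqref{factor} having $k\leq2x/(gP)$. Put
$$\cA:=\{gm':\ g\mid\ell,\ g\in\cS,\ m'\in\cA_g,\ (m',\ell/g)=1\}.$$
Here $g=(gm',\ell)$, so the representation is unique. Moreover
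$$\cS\cap[1,2x]\subset\cA\subset\cS\cap[1,2xy].$$
Let
$$Z_b(t):=\sum_{m\in\cA}e(bm/\ell)m^{-it},\qquad \Phi_\beta(t):=\int_0^\infty w(u)e^{-ux/N}e(\beta xu)u^{it}\frac{du}u,$$
and for a bounded function $A$ put
$$I[A](\beta):=\frac1{2\pi}\int_{\mathbb R}\Phi_\beta(t)x^{it}A(t)\,dt.$$
Mellin inversion gives $S_x(b/\ell+\beta)=I[Z_b](\beta)$.

If $A$ has compact support, then $I[A](\beta)=\int w(u)e^{-ux/N}a(u)e(\beta xu)\,du/u$, where $a(u)=\frac1{2\pi}\int A(t)(xu)^{it}dt$. Two applications of Plancherel's theorem yield
\begin{equation}\label{planch}
\int_{\mathbb R}|I[A](\beta)|^2d\beta\ll\frac1x\int_0^\infty|a(u)|^2\frac{du}{u}\ll\frac1x\int_{\mathbb R}|A(t)|^2dt.
\end{equation}
Each derivative of $w(u)e^{-ux/N}$ is bounded uniformly in $x$. Repeated integration by parts therefore gives, for every $j\geq1$,
\begin{equation}\label{nonstat}
\Phi_\beta(t)\ll_j(1+|t|+|\beta|x)^{-j}\qquad\text{if }|t|\geq100|\beta|x\ \text{ or }\ |t|\leq|\beta|x.
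\end{equation}

Write $q=\ell/(b,\ell)$, and let $Z_b^0$ be the average of $Z_{ub}$ over the units $u\bmod\ell$. Then
\begin{equation}\label{Z0}
Z_b^0(t)=\sum_{m\in\cA}\frac{c_q(m)}{\varphi(q)}m^{-it},\qquad |Z_b^0(t)|\leq\frac{2xy\,\tau(q)}{\varphi(q)}\lesssim\frac xq.
\end{equation}
Fix a small $\varepsilon>0$, put $T:=N^{1+\varepsilon}/(\ell P)\geq N^\varepsilon$ and $T_1:=N^{2\kappa}$, and define
$$B_b(t):=\one_{|t|\leq\min(T,T_1)}Z_b^0(t),\qquad A_b(t):=\one_{|t|\leq T}Z_b(t)-B_b(t).$$
As $T\geq100|\beta|x$, we obtain from \eqref{nonstat} that
\begin{equation}\label{split}
S_x(b/\ell+\beta)=I[A_b](\beta)+I[B_b](\beta)+O_\varepsilon(1).
\end{equation}

\subsection{The contribution of the mean}
Suppose that $q\leq Q$ and $b/\ell+\beta\in\fm$. Then $|\beta|>Q/N$, so $|\beta|x>N^{2.8\kappa}>T_1$, and \eqref{nonstat} gives $I[B_b](\beta)\ll1$. For the remaining $b$ we use \eqref{planch} and \eqref{Z0}:
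\begin{equation}\label{mean}
\sum_{\substack{b\bmod\ell\\ q>Q}}\int_{\mathbb R}|I[B_b]|^2d\beta\lesssim\sum_{\substack{q\mid\ell\\ q>Q}}\varphi(q)\frac{T_1x}{q^2}\lesssim\frac{T_1N}{Q}=N^{1-4\kappa}.
\end{equation}

\subsection{The contribution of the variance}
Put $M_g(\chi,t):=\sum_{m\in\cA_g}\chi(m)m^{-it}$. The orthogonality of additive characters, followed by that of multiplicative characters, gives
\begin{align*}
\sum_{b\bmod\ell}|Z_b(t)-Z_b^0(t)|^2&=\ell\sum_{gr=\ell}\ \sum_{\substack{a\bmod\ell\\(a,\ell)=g}}\bigg|\sum_{\substack{m\in\cA\\ m\equiv a\bmod\ell}}m^{-it}-\frac1{\varphi(r)}\sum_{\substack{m\in\cA\\(m,\ell)=g}}m^{-it}\bigg|^2\\
&=\sum_{\substack{gr=\ell\\ g\in\cS}}\frac{\ell}{\varphi(r)}\sum_{\substack{\chi\bmod r\\ \chi\neq\chi_0}}|M_g(\chi,t)|^2.
\end{align*}
The last expression, with $\chi_0$ included, equals $\sum_b|Z_b(t)|^2$. Hence
\begin{equation}\label{var}
\sum_{b\bmod\ell}\int_{\mathbb R}|A_b|^2dt\lesssim\sum_{\substack{gr=\ell\\ g\in\cS}}g\sum_{\chi\bmod r}\int^*|M_g(\chi,t)|^2dt.
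\end{equation}
Here the star indicates the range $|t|\leq T$, from which $|t|\leq T_1$ is removed when $\chi=\chi_0$.

By the definition of $\cA_g$,
$$M_g(\chi,t)=\sum_{\substack{m\in\cS\\ m\leq\min(P,2x/g)}}\frac{\chi(m)}{m^{it}}+\sum_{p\leq y}\bigg(\sum_{d\in\cD_p}\frac{\chi(d)}{d^{it}}\bigg)\bigg(\sum_{\substack{k\in\cS(p)\\ k\leq2x/(gP)}}\frac{\chi(k)}{k^{it}}\bigg).$$
Since $T_1\geq P^{1-\vartheta}$, Lemma \ref{charsum} shows that each sum over $d$ is $\lesssim P^\vartheta$ on the starred range. We apply \eqref{mvt} to the sums over $m$ and over $k$. The latter have $\lesssim(x/P)^{1-\kappa}$ terms, by Lemma \ref{saddle}. Each term of the outer sum in \eqref{var} is thus
$$\lesssim g(rT+P)P+gP^{2\vartheta}\Big(rT+\frac{x}{gP}\Big)\Big(\frac xP\Big)^{1-\kappa}.$$
Now $grT=N^{1+\varepsilon}/P$ and $gP\leq N$. Therefore, by \eqref{planch},
$$\sum_{b\bmod\ell}\int_{\mathbb R}|I[A_b]|^2d\beta\lesssim N^\varepsilon\Big(\frac{NP}x+Nx^{-\kappa}P^{2\vartheta-2+\kappa}\Big).$$
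The first term in the brackets is at most $N^{12.7\kappa}$. The second is at most
$$N^{1-3.28\kappa+12.7\kappa^2}\leq N^{1-3.2\kappa},$$
because $\kappa\leq1/200$. As $\varepsilon$ is arbitrary, the proposition follows from this, \eqref{split} and \eqref{mean}. \qed

\section{Proof of Proposition \ref{propthin}}
Write $F(\theta):=|f(\theta)|^2=\sum_{|h|<N}\gamma(h)e(h\theta)$, so that $\gamma(0)=1/H$ and $\sum_h|\gamma(h)|\leq1$. Let $\cD$ be the set of \emph{all} integers in $(P,Py]$, and define
$$D(\phi):=\sum_{d\in\cD}\frac1d\sum_{j\bmod d}F\Big(\frac{\phi+j}d\Big),\qquad F^+(\theta):=\sum_{d\in\cD}D(d\theta).$$
Both are non-negative trigonometric polynomials, not identically zero, so they have only finitely many zeros modulo $1$. Since $D(d\theta)\geq F(\theta)/d$ for $d\in\cD$, we have $F^+\geq F$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{CS}
\Big(\int_\fm|f||S|^2d\theta\Big)^2\leq\int_0^1\frac{F}{F^+}|S|^2d\theta\cdot\int_\fm F^+|S|^2d\theta.
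\end{equation}

\subsection{The first integral}
The weight $F^+$ is designed for the following inequality.

\begin{lem}\label{schur}
Let $U$ be a trigonometric polynomial, and let $G(\theta)=\sum_{d\in\cD}a_dU(d\theta)$ with $|a_d|\leq1$. Then
$$\int_0^1\frac F{F^+}|G|^2d\theta\leq\int_0^1|U|^2d\phi.$$
\end{lem}
\begin{proof}
For almost all $\theta$, the Cauchy--Schwarz inequality gives
$$|G(\theta)|^2\leq F^+(\theta)\sum_{d\in\cD}\frac{|U(d\theta)|^2}{D(d\theta)}.$$
Multiply by $F/F^+$, integrate, and substitute $\phi=d\theta$ in the $d$-th term. The right-hand side becomes
\[\int_0^1\frac{|U(\phi)|^2}{D(\phi)}\sum_{d\in\cD}\frac1d\sum_{j\bmod d}F\Big(\frac{\phi+j}d\Big)d\phi=\int_0^1|U(\phi)|^2d\phi.\qedhere\]
\end{proof}

By \eqref{factor} and the Mellin representation of the exponential function,
$$S(\theta)=S'(\theta)+\sum_{p\leq y}\frac1{2\pi i}\int_{(1/\log N)}\Gamma(s)N^s\sum_{d\in\cD_p}d^{-s}U_{p,s}(d\theta)\,ds,$$
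where
$$U_{p,s}(\phi):=\sum_{\substack{k\in\cS(p)\\ k\leq N(\log N)^2/P}}k^{-s}e(k\phi).$$
The remainder $S'$ collects the terms of $S$ with $m\leq P$, and some with $m>N\log^2N$. Hence $\int_0^1(F/F^+)|S'|^2\leq\int_0^1|S'|^2\ll P$.

On the line of integration we have $|N^s|=e$ and $\int|\Gamma(s)||ds|\lesssim1$. Also $\int_0^1|U_{p,s}|^2\lesssim(N/P)^{1-\kappa}$, by Lemma \ref{saddle}. Minkowski's inequality and Lemma \ref{schur} now give
\begin{equation}\label{first}
\int_0^1\frac F{F^+}|S|^2d\theta\lesssim(N/P)^{1-\kappa}.
\end{equation}

\subsection{The second integral}
Summing over $j$ in the definition of $D$, we find
$$D(\phi)=\sum_{|\ell|\leq N/P}\delta(\ell)e(\ell\phi),\qquad\delta(\ell):=\sum_{d\in\cD}\gamma(d\ell).$$
These coefficients satisfy
\begin{equation}\label{delta}
|\delta(0)|\leq\frac{Py}H,\qquad\sum_{\ell\neq0}|\delta(\ell)|\leq\sum_{h\neq0}|\gamma(h)|\tau(|h|)\lesssim1.
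\end{equation}
The function $\psi(u):=(\sin(\pi u/2)/u)^2$ is non-negative and is at least $1$ on $[-1,1]$. Its Fourier transform is continuous and supported in $[-1/2,1/2]$. Using first that $D\geq0$, and then Poisson summation, we get
\begin{align*}
F^+(\theta)\leq\sum_{d\in\mathbb Z}\psi\Big(\frac d{Py}\Big)D(d\theta)&=\sum_\ell\delta(\ell)\sum_{d\in\mathbb Z}\psi\Big(\frac d{Py}\Big)e(d\ell\theta)\\
&\ll Py\sum_{|\ell|\leq N/P}|\delta(\ell)|\,\one_{\|\ell\theta\|\leq1/P}.
\end{align*}
We treat $\ell=0$ by \eqref{parseval}, and $\ell\neq0$ by Proposition \ref{propAP}. By \eqref{delta} and $P/H\leq N^{-2.5\kappa}$, this gives
\begin{equation}\label{second}
\int_\fm F^+|S|^2d\theta\lesssim P\Big(\frac PHN^{1-\kappa}+N^{1-3.2\kappa}\Big)\ll PN^{1-3.2\kappa}.
\end{equation}
By \eqref{first} and \eqref{second}, the right-hand side of \eqref{CS} is $\lesssim P^\kappa N^{2-4.2\kappa}\leq N^{2-4.15\kappa}$. Taking square roots completes the proof. \qed

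\section{Proof of Proposition \ref{propmajor}}
\subsection{Approximating the exponential sums}
Let $\theta=a/q+\beta$ with $(a,q)=1$, and put $z:=1/N-2\pi i\beta$. We have $\pi/2-|\arg z|\geq\cos(\arg z)=1/(N|z|)$. By Stirling's formula,
\begin{equation}\label{stirling}
\Gamma(s)z^{-s}\ll(1+|t|)^{\sigma-1/2}|z|^{-\sigma}e^{-|t|/(N|z|)}\qquad(\vartheta\leq\sigma\leq2).
\end{equation}
On $\fM$ we have $q\leq Q$ and $N|z|\leq8Q$, and so
\begin{equation}\label{kernel}
\int_{(\vartheta)}|\Gamma(s)z^{-s}||ds|\ll N^\vartheta Q^{1/2}.
\end{equation}

We start from
$$S(\theta)=\frac1{2\pi i}\int_{(\vartheta)}\Gamma(s)z^{-s}\sum_{m\in\cS}\frac{e(am/q)}{m^s}\,ds.$$
Splitting the series according to $g=(m,q)$, we get
$$\sum_{m\in\cS}\frac{e(am/q)}{m^s}=\sum_{\substack{gr=q\\ g\in\cS}}\frac{g^{-s}}{\varphi(r)}\sum_{\chi\bmod r}\mathfrak g(\overline\chi)\chi(a)\prod_{p\leq y}\Big(1-\frac{\chi(p)}{p^s}\Big)^{-1},$$
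where the Gauss sums satisfy $|\mathfrak g(\overline\chi)|\leq\sqrt r$. The principal characters contribute
$$\sum_{m\in\cS}\frac{c_q(m)}{\varphi(q)m^s}=\zeta(s,y)\xi_q(s).$$
Comparing Euler factors, we see that $\xi_q(s)$ is multiplicative in $q$, and that for $j\geq1$
$$\xi_{p^j}(s)=p^{-js}\,\frac{p-p^s}{p-1}\quad(p\leq y),\qquad\xi_{p^j}(s)=-\frac{\one_{j=1}}{p-1}\quad(p>y).$$
In particular $|\xi_q(s)|\leq4^{\omega(q)}q^{-\sigma}$ for $0<\sigma\leq1$, where $\omega(q)$ is the number of distinct primes dividing $q$.

The range $|t|>N^3$ is negligible, by \eqref{stirling} and the trivial bound $e^{O(y)}$ for the Euler products. For $|t|\leq N^3$, Lemma \ref{euler} shows that the non-principal characters contribute $\lesssim Q^{1/2}$ to the series. It also shows that $\zeta(s,y)\xi_q(s)\lesssim1$ when $|t|\geq y$. From \eqref{kernel} we conclude that, on $\fM$,
$$S(\theta)-V_q(\beta)\lesssim N^\vartheta Q,\qquad V_q(\beta):=\frac1{2\pi i}\int_{\vartheta-iy}^{\vartheta+iy}\Gamma(s)z^{-s}\zeta(s,y)\xi_q(s)\,ds.$$

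For $W$, we discard the prime powers not coprime to $q$, expand into characters, and move the Mellin integral from $\sigma=2$ to $\sigma=\vartheta$. Only the pole at $s=1$ is crossed, and \eqref{logder} and \eqref{stirling} give
$$W(\theta)-\frac{\mu(q)}{\varphi(q)z}\lesssim N^\vartheta Q.$$

The measure of $\fM$ is $O(Q^3/N)$. So both errors have $L^2(\fM)$-norm $\lesssim N^{\vartheta-1/2}Q^{5/2}\leq N^{0.455}$. By \eqref{parseval}, replacing $S$ and $W$ by their approximations changes the two integrals in the proposition by $O(N^{0.96})$. This is $O(N^{1-3\kappa})$.

\subsection{Completing the sum and the integral}
In $V_q$, deform the path into the polygon $\cC$ with successive vertices $\vartheta-iy$, $\alpha-iy$, $\alpha+iy$, $\vartheta+iy$. Lemmas \ref{saddle} and \ref{euler} give $\zeta(s,y)\lesssim1$ on $\cC$. Hence, by \eqref{stirling}, for all $q\geq1$ and all real $\beta$,
$$V_q(\beta)\lesssim4^{\omega(q)}N^{1-\kappa}(qN|z|)^{-\vartheta}.$$
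The function $\mu(q)/(\varphi(q)z)$ obeys the same bound with $N$ in place of $N^{1-\kappa}$. Moreover
$$\sum_{q\geq1}16^{\omega(q)}(q,n)q^{1/2-2\vartheta}\ll\tau(n),\qquad\int_{|\beta|>Q/N}(N|z|)^{-2\vartheta}d\beta\ll\frac1{N\sqrt Q}.$$
Therefore in
$$\sum_{q\leq Q}c_q(n)\int_{|\beta|\leq Q/N}V_q(\beta)^2e(-n\beta)\,d\beta$$
we may drop the restrictions on $q$ and $\beta$, at a cost $\lesssim N^{1-2\kappa}Q^{-1/2}$. In the corresponding expression for $SW$ the cost is $\lesssim N^{1-\kappa}Q^{-1/2}$. Both costs are $O(N^{1-3\kappa})$.

For $\Re v>1$, Fourier inversion gives $\int_{\mathbb R}z^{-v}e(-n\beta)d\beta=e^{-n/N}n^{v-1}/\Gamma(v)$. Up to $O(N^{1-3\kappa})$, the two left-hand sides in the proposition are thus
\begin{equation}\label{double}
\frac1{(2\pi i)^2}\int_\cC\int_\cC\zeta(s_1,y)\zeta(s_2,y)n^{s_1+s_2-1}B(s_1,s_2)\fS(n;s_1,s_2)\,ds_1ds_2
\end{equation}
and
\begin{equation}\label{single}
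\frac1{2\pi i}\int_\cC\zeta(s,y)\frac{n^s}s\fS_\Lambda(n;s)\,ds.
\end{equation}
Here $B$ is Euler's beta function, which is bounded on $\cC\times\cC$, and
$$\fS(n;s_1,s_2):=\sum_{q\geq1}\xi_q(s_1)\xi_q(s_2)c_q(n),\qquad\fS_\Lambda(n;s):=\sum_{q\geq1}\frac{\mu(q)}{\varphi(q)}\xi_q(s)c_q(n).$$

\subsection{The singular series}
Both series are absolutely convergent Euler products. The factor of $\fS(n;s_1,s_2)$ at $p$ is $1+O(p^{-\sigma_1-\sigma_2})$ if $p\nmid n$, and $1+O(p^{1-\sigma_1-\sigma_2})$ if $p\mid n$. The same holds for $\fS_\Lambda(n;s_1)$ with $\sigma_2$ replaced by $1$. Since $n$ has $O(\log N)$ prime factors, we obtain
\begin{equation}\label{ssupper}
|\fS(n;s_1,s_2)|+|\fS_\Lambda(n;s_1)|\leq\begin{cases}\exp(O((\log N)^{0.24}))&\text{if }s_1,s_2\in\cC,\\ \exp(O((\log N)^{2\kappa}))&\text{if }\sigma_1=\sigma_2=\alpha.\end{cases}
\end{equation}

Next take $s_1=s_2=\alpha$, where $|\xi_p(\alpha)|\leq p^{-\alpha}$. If $p\nmid n$, the factor of $\fS$ at $p$ is $1-\xi_p(\alpha)^2\geq1-p^{-2\alpha}$. If $p^\nu\,\|\,n$ with $\nu\geq1$, it is
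$$1+\sum_{j=1}^\nu\varphi(p^j)\xi_{p^j}(\alpha)^2-p^\nu\xi_{p^{\nu+1}}(\alpha)^2\geq1,$$
because $\xi_{p^{\nu+1}}(\alpha)^2\leq\xi_{p^\nu}(\alpha)^2/2$. The factor of $\fS_\Lambda$ is $1-\xi_p(\alpha)$ if $p\mid n$, and $1+\xi_p(\alpha)/(p-1)$ otherwise.

In both products the primes $p>y$ contribute $1+O((\log N)/y)$. The primes $p\leq y$ give exactly the products $\fS(n)$ and $\fS_\Lambda(n)$ of the introduction. We deduce that
\begin{equation}\label{sslower}
\fS(n)\gg1,\qquad\fS_\Lambda(n)\geq\prod_{p\mid n}(1-p^{-\alpha})\geq\exp(-O((\log N)^\kappa)).
\end{equation}
Together with \eqref{ssupper}, this proves the first two claims of the proposition.

Finally, let $s_j=\alpha+it_j$ with $|t_j|\leq t_0$. On the line $\sigma=\alpha$ we have $\xi'_{p^j}(s)\ll jp^{-j\alpha}\log p$. So each Euler factor differs from its value at $t_1=t_2=0$ by $O(t_0p^{-2\alpha}\log p)$ if $p\nmid n$, and by $O(t_0p^{1-2\alpha}\log p)$ if $p\mid n$. These errors sum to $O(t_0(\log N)^{1/10})=o(1)$, and all the factors at $t_1=t_2=0$ are $\gg1$. Hence
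\begin{equation}\label{sslocal}
\fS(n;s_1,s_2)=(1+o(1))\fS(n),\qquad\fS_\Lambda(n;s_1)=(1+o(1))\fS_\Lambda(n).
\end{equation}

\subsection{The saddle point}
Let $\cC_0$ be the part of $\cC$ with $|t|\leq t_0$, let $\cC_1$ be the rest of its vertical side, and let $\cC_2$ be the union of its horizontal sides. By Lemmas \ref{saddle} and \ref{euler},
$$\frac{|\zeta(s,y)n^s|}{\Psi(n,y)}\ll\begin{cases}\log N&\text{on }\cC_0,\\ \exp(-c(\log N)^{1/5})&\text{on }\cC_1,\\ \exp(-c\log N/\log\log N)&\text{on }\cC_2.\end{cases}$$
The length of $\cC$ is $O(y)$. We use the first bound of \eqref{ssupper} if some variable lies on $\cC_2$, and the second otherwise. With \eqref{sslower}, this shows that the parts of \eqref{double} and \eqref{single} having a variable outside $\cC_0$ are $o(\fS(n)\Psi(n,y)^2/n)$ and $o(\fS_\Lambda(n)\Psi(n,y))$ respectively.

On $\cC_0$ we insert \eqref{gauss} and \eqref{sslocal}, and note that $\phi_2t_0^2\to\infty$. We find that \eqref{double} and \eqref{single} are asymptotic to
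$$\alpha^2B(\alpha,\alpha)\fS(n)\frac{\Psi(n,y)^2}n\qquad\text{and}\qquad\fS_\Lambda(n)\Psi(n,y).$$
Both quantities are at least $N^{1-2\kappa-o(1)}$, so they absorb the errors $O(N^{1-3\kappa})$. As $\alpha^2B(\alpha,\alpha)=\Gamma(\alpha+1)^2/\Gamma(2\alpha)$, the proposition follows. \qed

\section{Deduction of Theorem \ref{thm1}}
We have $\cR(n)=e^{n/N}\int_0^1S(\theta)^2e(-n\theta)d\theta$. By Proposition \ref{propmajor}, the major arcs give the stated main term, which is at least $N^{1-2\kappa-o(1)}$. It remains to bound the size $H$ of the set $\cH$ of those $n\in(N,2N]$ for which
$$\Big|\int_\fm S(\theta)^2e(-n\theta)d\theta\Big|>N^{1-2.02\kappa}.$$
Suppose that $H\geq N^{12\kappa}$. For each $n\in\cH$, choose $\eta_n$ of modulus $1$ so that its product with this integral is positive. Averaging over $\cH$ and applying Proposition \ref{propthin}, we get
$$N^{1-2.02\kappa}<\int_\fm|f||S|^2d\theta\ll N^{1-2.05\kappa}.$$
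This is false for large $N$, so $H<N^{12/K}$. \qed

\section{Deduction of Theorem \ref{thm2} and Corollary \ref{cor}}
We have $\cR_\Lambda(n)=e^{n/N}\int_0^1S(\theta)W(\theta)e(-n\theta)d\theta$, and now the main term is $N^{1-\kappa+o(1)}$. Let $\cH$ be the set of $n\in(N,2N]$ for which the integral over $\fm$ exceeds $N^{1-1.02\kappa}$ in modulus. Suppose that $|\cH|\geq N^{12\kappa}$, and define $f$ as before. Since $|f|\leq1$, Proposition \ref{propthin} and \eqref{parseval} give
$$N^{1-1.02\kappa}<\int_\fm|fSW|d\theta\leq\Big(\int_\fm|f||S|^2d\theta\Big)^{1/2}\Big(\int_0^1|W|^2d\theta\Big)^{1/2}\lesssim N^{1-1.025\kappa}.$$
This contradiction proves Theorem \ref{thm2}.

Proper prime powers contribute $O(\sqrt N)$ to $\cR_\Lambda(n)$, and $(\log N)^K\leq(\log n)^K$ for $n>N$. Part a) of Corollary \ref{cor} therefore follows by applying the two theorems on dyadic ranges. For part b), if $C$ is large enough, then the integers $n-b$ with $b\in\mathcal B$ are too numerous to all be exceptions to part a). \qed

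\begin{rmk}
On GRH, Lemmas \ref{euler} and \ref{charsum} hold with $\vartheta=0.51$. Sections 4 and 5 then go through with $P=N^{2.5\kappa}$ and $H\geq N^{5\kappa}$, so the exponent $12/K$ improves to $5/K$. A proof of GRH has very recently been announced (see \cite{L2}). None of our theorems relies on it.
\end{rmk}

\end{document}
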